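\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
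\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\on}{\operatorname}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\End}{\on{End}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\MF}{\on{MF}}
\newcommand{\Cl}{\on{Cl}}

\begin{document}
\title[Symmetric powers and Fano varieties]{Symmetric powers of hyperelliptic curves, motives, and derived categories of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Vilonen and Xue computed the cohomology of the Fano variety of $k$-planes in a smooth intersection of two quadrics. Belmans et al.\ conjectured that their formulas come from decompositions of the motive and of the derived category, in terms of symmetric powers of the associated hyperelliptic or stacky curve. In this paper we prove the motivic conjecture for all $k$, in the Grothendieck ring of varieties and for rational Chow motives. We also show, for all $k$, that the derived category of each of the predicted symmetric powers embeds in the derived category of the Fano variety. For Fano varieties of lines we obtain the whole conjectured semiorthogonal decomposition.
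\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

In \cite{CVX1,CVX2}, Chen, Vilonen and Xue used Springer theory for the symmetric pair $(\on{SL}(N),\on{SO}(N))$ to compute the cohomology of the variety $F_r$ of $(r-1)$-planes in a smooth intersection of two quadrics in $\bP^{N-1}$. When $N=2g+2$ the answer is built from the cohomology of a hyperelliptic curve $C$ of genus $g$. When $N=2g+1$ a projective line with $N$ orbifold points plays the same role. Starting from these formulas, Belmans, Bose, Frei, Gould, Hotchkiss, Lamarche, Petok, Rodriguez Avila and Shah conjectured that $F_r$ itself is assembled from the symmetric powers of the curve of degree at most $r$. They predicted an identity in the Grothendieck ring of varieties and for Chow motives \cite[Conjecture B]{B+}, and a semiorthogonal decomposition of $D^b(F_r)$ \cite[Conjectures A and D]{B+}.

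Ji and Suzuki \cite{JS} recently proved the identity in the Grothendieck ring for $r\le2$. For $r=g-1$ and $N$ even it is known up to a class killed by $1+\bL$ \cite{BGM}. The semiorthogonal decomposition for $r=1$ is due to Bondal--Orlov \cite{BO} and Kuznetsov \cite{Ku}. For $r=g-1$ and $N$ even, $F_r$ is a moduli space of rank two bundles on $C$, and the decomposition is due to Tevelev--Torres \cite{TT} and Tevelev \cite{Te}. For general $r$, Fonarev and Kuznetsov \cite{FK} embedded $D^b(C)$ in $D^b(F_r)$.

In this paper we prove the following.

\begin{thm}[Theorems \ref{motive}, \ref{embedding} and \ref{lines}]
Let $N$ be $2g+1$ or $2g+2$, and let $1\le r\le g-1$.
\begin{enumerate}
\item The conjectured formula for $F_r$ holds in $K_0(\on{Var})$ and in the category of rational Chow motives.
\item For every $i\le r$, the derived category of the $i$-th symmetric power of the curve embeds fully faithfully in $D^b(F_r)$.
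\item For $r=2$ the conjectured semiorthogonal decomposition of $D^b(F_r)$ exists.
\end{enumerate}
\end{thm}

\begin{remark}
We do not prove the full semiorthogonal decomposition for $r\ge3$. In that range, (2) shows that each predicted component occurs, and (1) confirms the predicted multiplicities in the Grothendieck ring of categories.
\end{remark}

The proof of (1), in \S\ref{sec-motive}, is elementary and independent of the later sections. We project from a well chosen maximal linear subspace. The obstruction to lifting a subspace back to $F_r$ turns out to be Mumford's equation $v^2\equiv f \pmod u$ for divisors on the curve $y^2=f$. This also recovers the Betti numbers of \cite{CVX1,CVX2} without Fourier transforms or hypergeometric identities.

For (2) and (3) we write $D^b(F_r)$ as a category of matrix factorizations on a GIT quotient by $\on{GL}(r)$, and we pass to the opposite quotient. There we meet a symmetric pair again, this time $(\on{GL}(r),\on{O}(r))$, and the $r$-th symmetric power of the curve appears as the invariant part of a Clifford algebra. The main difficulty is to compare the two quotients, because the representation is not quasi-symmetric and the second quotient has strictly semistable points. We add variables to make the problem Calabi--Yau, and a weight identity special to pencils of quadrics (Lemma \ref{eta}) then allows us to use Grothendieck duality. This is done in \S\ref{sec-LG}, and the theorems are deduced in \S\ref{sec-proofs}.

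\section{Fano varieties and symmetric powers}\label{sec-statements}

In this section we fix notation and state the results precisely.

\subsection{Notations}
We work over $\bC$. Let $g\ge2$, $N\in\{2g+1,2g+2\}$, $V=\bC^N$ and $H=H^0(\bP^1,\cO(1))$. Let $q:\Sym^2V\to H$ be a pencil of quadrics whose base locus is a smooth complete intersection. In a suitable basis $e_1,\dots,e_N$ we have $q=\sum\ell_jx_j^2$, where the $\ell_j\in H$ have distinct zeros $a_j\in\bP^1$; these zeros determine the pencil \cite{Re}. We write $q_c$ for the member of the pencil at $c\in\bP^1$.

For $1\le r\le g-1$, let $F_r$ be the variety of $r$-dimensional subspaces of $V$ on which $q$ vanishes. We put
\[
e=g-r,\qquad w=N-r,\qquad d=N-2r-2 .
\]
The variety $F_r$ is smooth of the expected dimension, with canonical bundle $\cO(-d)$. So it is Fano. We write $\cU$ for the tautological bundle on $F_r$ and on $\on{Gr}(r,V)$.

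If $N$ is even, let $C\to\bP^1$ be the double cover branched at the $a_j$, and put $C_i=\Sym^iC$. If $N$ is odd we follow Fonarev \cite{F}: $C_i$ is the stack obtained from $\bP^i=\Sym^i\bP^1$ by extracting a square root of each of the $N$ hyperplanes $H_j=a_j+\Sym^{i-1}\bP^1$.

\subsection{The statements of theorems}
Let $\bL=[\mathbb A^1]$. Define polynomials $b_m$ and $c_m$ in $\bL$ by
\[
\sum_m b_mt^m=\prod_{a=0}^{2e}\frac1{1-\bL^at},\qquad
\sum_m c_mt^m=(1-\bL^{2e+1}t^2)\prod_{\substack{0\le a\le 2e+1\\ a\ne e,\,e+1}}\frac1{1-\bL^at}.
\]
Their coefficients are nonnegative. For $c_m$ this follows from the identity $\frac{1-st^2}{(1-t)(1-st)}=\frac1{1-t}+\frac{st}{1-st}$ with $s=\bL^{2e+1}$.

\begin{thm}\label{motive}
In $K_0(\on{Var})$ we have
\[
[F_r]=\begin{cases}
\displaystyle\sum_{i=0}^r\bL^{ie}\,c_{r-i}\,[\Sym^iC]&\text{if $N$ is even,}\\[3mm]
\displaystyle\sum_{i=0}^r\bL^{ie}\,b_{r-i}\binom Ni&\text{if $N$ is odd.}
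\end{cases}
\]
The same formulas hold as isomorphisms of Chow motives with rational coefficients. The coefficient $\bL^{ie}c_{r-i}$ equals the polynomial $M_{g,r-1,i}$ of \cite{B+}. Hence \cite[Conjecture B]{B+} and its analogue for odd $N$ are true.
\end{thm}

The nonnegativity of the coefficients of $M_{g,r-1,i}$ was first proved by Belmans, in the appendix to \cite{JS}. Applying the motivic measures given by Bittner's presentation \cite{Bi}, we obtain:

\begin{corollary}
The ring $H^*(F_r,\bZ)$ has no torsion. The decompositions of \cite[Conjectures A and D]{B+} hold, for all $r$, as identities in the Grothendieck ring of smooth proper dg categories.
\end{corollary}

\begin{thm}\label{embedding}
For $0\le i\le r$ there is a fully faithful functor $D^b(C_i)\to D^b(F_r)$.
\end{thm}

\begin{thm}\label{lines}
Let $g\ge3$. The category $D^b(F_2)$ has a semiorthogonal decomposition whose components are one copy of $D^b(C_2)$, $N-6$ copies of $D^b(C_1)$, and $\binom{N-6}2+2g-5$ exceptional objects.
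\end{thm}

These are the numbers in \cite[Conjectures A and D]{B+} for $k=1$.

\section{Motives of Fano varieties}\label{sec-motive}

In this section we prove Theorem \ref{motive}. Let $P_a$ be the space of polynomials in $z$ of degree at most $a$. For questions of divisibility we regard its elements as binary forms of degree $a$, so that zeros at $\infty$ are counted. An \emph{affine bundle} is a torsor under a vector bundle. A finite bijective morphism changes neither the class of a variety nor its motive with compact support, and we use this without comment.

\subsection{The varieties $G_b(j,m)$}
For $b,j,m\ge0$ put $a=b+j+m-1$ and
\[
G_b(j,m)=\{K\subset P_{a-1},\ W\subset P_a\mid K+zK\subset W,\ \dim K=j,\ \dim W=j+b\}.
\]
Let $G^\circ_b(j,m)$ be the open subset where $W$ has no base point on $\bP^1$. The $G_b(j,m)$ are quiver Grassmannians for the Kronecker quiver, and their point counts are known \cite{Sz}. We need the following version.

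\begin{lemma}\label{kronecker}
For $b\ge1$ the motive with compact support of $G^\circ_b(j,m)$ is mixed Tate, and
\[
\sum_{j,m}[G_b^\circ(j,m)]\,s^mt^j=\prod_{n=2}^{b}\frac1{1-\bL^ns}\ \prod_{n=0}^{b-1}\frac1{1-\bL^nt}.
\]
\end{lemma}

\begin{proof}
The closed subset of $G_b(j,m)$ where $W\subset P_{a-1}$ is $G_b(j,m-1)$. Let $G^*_b(j,m)$ be its complement, and put $W'=W\cap P_{a-1}$ and $K'=K\cap P_{a-2}$ there. The locus $K=K'$ is an affine bundle of rank $m$ over $G_{b-1}(j,m)$. If $K\ne K'$, then $K=K'+\bC\kappa$ with $\kappa\in W'$ monic of degree $a-1$, and $W=W'+\bC z\kappa$. So this locus is an affine bundle of rank $b-1$ over $G^*_b(j-1,m)$. The series $G_b(s,t)=\sum[G_b(j,m)]s^mt^j$ therefore satisfy
\[
G_b(s,t)=\frac{G_{b-1}(\bL s,t)}{(1-s)(1-\bL^{b-1}t)},\qquad G_0(s,t)=\frac1{1-s}.
\]
Hence $G_b(s,t)=\prod_{n=0}^b(1-\bL^ns)^{-1}\prod_{n=0}^{b-1}(1-\bL^nt)^{-1}$.

Multiplication maps $\bP(P_i)\times G_b^\circ(j,m-i)$ finitely and bijectively onto the locus where the greatest common divisor of $W$ has degree $i$. So the series for $G_b^\circ$ is $(1-s)(1-\bL s)G_b(s,t)$. The statement about motives follows from the same stratifications by induction.
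\end{proof}

\subsection{Projection from a maximal subspace}
We use the standard model of the pencil (see for example \cite{BG}). Choose the coordinate $z$ so that $a_1,\dots,a_{2g+1}$ are finite and, if $N$ is even, $a_N=\infty$. Let $f=\prod_{j\le2g+1}(z-a_j)$ and $V_0=\bC[z]/(f)=P_{2g}$. Let $Q_0(\xi,\xi')$ be the coefficient of $z^{2g}$ in $\xi\xi'\bmod f$, and let $Q_1(\xi,\xi')=Q_0(z\xi,\xi')$.

For odd $N$ we take $V=V_0$. For even $N$ we take the orthogonal sum $V=V_0\oplus\bC\epsilon$ with $Q_0(\epsilon,\epsilon)=0$ and $Q_1(\epsilon,\epsilon)=1$. The pencil is spanned by $Q_0$ and $Q_1$.

The subspace $M=P_{g-1}$ is isotropic for both forms, and $Q_0$ identifies $V_0/M$ with $P_g^*$. For $c\in\bC$, the vector $\xi_c=(f(z)-f(c))/(z-c)$ satisfies $Q_0(\xi_c,\xi)=\xi(c)$ for all $\xi\in P_{2g}$, by the residue theorem. Thus $\xi_c$ lifts the evaluation functional $\on{ev}_c\in P_g^*$. It is orthogonal to $M$ for $Q_1-cQ_0$, and $(z-c)\xi_c=-f(c)$ in $V_0$. Therefore
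\begin{equation}\label{norm}
(Q_1-cQ_0)(\xi,\xi)=-f(c)\quad\text{for every lift $\xi\in V_0$ of $\on{ev}_c$.}
\end{equation}

Let $U\in F_r$. Put $K=U\cap M$ and $j=\dim K$. Let $\bar U$ be the image of $U$ under $V\to V_0\to P_g^*$. For even $N$, the isotropic vectors of $M\oplus\bC\epsilon$ lie in $M$. So in both cases $\bar U=U/K$. Let $W\subset P_g$ be the annihilator of $\bar U$. Then $\dim W=e+1+j$, and the orthogonality of $K$ and $U$ says exactly that $K+zK\subset W$. For even $N$ the $\epsilon$-coordinate is a linear form $v\in\bar U^*=P_g/W$. For odd $N$ we put $v=0$.

\begin{prop}\label{lifting}
Fix $K\subset P_{g-1}$ and $W\subset P_g$ of dimensions $j$ and $e+1+j$ with $K+zK\subset W$. Fix $v\in P_g/W$, with $v=0$ if $N$ is odd. Let $u$ be the greatest common divisor of $W$, and let $i$ be its degree.

Then $(K,W,v)$ comes from a point of $F_r$ if and only if $u(\infty)\ne0$ and $u$ divides $v^2-f$. In that case these points form an affine space of dimension $(r-j)(e-1)+i$.
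\end{prop}

\begin{proof}
We first claim that the sequence
\[
P_g\otimes P_{g-1}\xrightarrow{\ \delta\ }\Sym^2P_g\oplus\Sym^2P_g\xrightarrow{\ \mu\ }P_{2g+1}\to0
\]
is exact, where $\delta(\rho\otimes\kappa)=(\rho\cdot\kappa,\ \rho\cdot z\kappa)$ and $\mu(A,B)=\bar B-z\bar A$. Here the bar denotes multiplication of polynomials. Clearly $\mu$ is onto and $\mu\delta=0$. Put $A_{ab}=(z^a\cdot z^b,0)$ and $B_{ab}=(0,z^a\cdot z^b)$. In $\on{coker}\delta$ we have $A_{ab}=-B_{a,b+1}$ if $b<g$, and $A_{ab}=-B_{a+1,b}$ if $a<g$. So the class of $B_{ab}$ depends only on $a+b$, and these classes span the cokernel together with $A_{gg}$. Thus $\dim\on{coker}\delta\le2g+2$, which proves the claim.

Choose a linear section $\sigma:P_g^*\to V_0$ and a representative $v\in P_g$. The subspaces of $V$ that give rise to $(K,W,v)$ are
\[
U_\psi=K+\{\sigma(\lambda)+\psi(\lambda)+\lambda(v)\epsilon\mid\lambda\in\bar U\},\qquad\psi\in\Hom(\bar U,M/K).
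\]
Let $\gamma\in(\Sym^2P_g)^{\oplus2}$ be the pull-back of $(Q_0,Q_1)$ along $\lambda\mapsto\sigma(\lambda)+\lambda(v)\epsilon$. As $M$ is isotropic, $U_\psi$ is isotropic if and only if
\begin{equation}\label{linear}
2\bar\delta(\psi)+\gamma=0\quad\text{in }(\Sym^2(P_g/W))^{\oplus2},
\end{equation}
where $\bar\delta$ is the map on $(P_g/W)\otimes(P_{g-1}/K)$ induced by $\delta$.

By the claim, $\on{coker}\bar\delta=P_{2g+1}/WP_{g+1}$. The space $W/u\subset P_{g-i}$ contains two coprime forms, and these generate all forms of degree at least $2(g-i)-1$. Hence $WP_{g+1}=uP_{2g+1-i}$, and the cokernel has dimension $i$. By \eqref{norm} we have $\mu(\gamma)=v^2-f$. This form of degree $2g+1$ does not vanish at $\infty$. So \eqref{linear} is solvable exactly under the stated conditions. The space of solutions then has dimension
\[
(r-j)(g-j)-(r-j)(r-j+1)+i=(r-j)(e-1)+i.\qedhere
\]
\end{proof}

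\subsection{Proof of Theorem \ref{motive}}
Let $Z_i$ be the variety of pairs $(u,v_0)$ with $u$ monic of degree $i$, $v_0\in P_{i-1}$ and $u\mid v_0^2-f$. For odd $N$ we also require $v_0=0$, so that $Z_i$ consists of $\binom Ni$ points.

For even $N$, the variety $Z_i$ parametrizes the effective divisors of degree $i$ on $C^\circ=C\setminus\{\infty\}$ that contain no fibre of $C\to\bP^1$ \cite[Ch.~IIIa, \S1]{Mu}. So $\Sym^iC^\circ$ is stratified by the products $\Sym^l\mathbb A^1\times Z_{i-2l}$. Writing $Z(t)=\sum[Z_i]t^i$, we get
\begin{equation}\label{zeta}
Z(t)=\begin{cases}(1-t)(1-\bL t^2)\sum_i[\Sym^iC]\,t^i&\text{if $N$ is even,}\\(1+t)^N&\text{if $N$ is odd.}\end{cases}
\end{equation}

Stratify $F_r$ by the integers $i$ and $j$, and put $m=r-i-j$. Write $W=uW'$, so that $(K,W')\in G^\circ_{e+1}(j,m)$. For even $N$ write $v=v_0+uv'$, where $v'$ is an arbitrary vector of the $m$-dimensional space $P_{g-i}/W'$. The map $\bar\delta$ has constant rank on each stratum. By Proposition \ref{lifting} the stratum is therefore an iterated affine bundle over $Z_i\times G_{e+1}^\circ(j,m)$. Its rank is $ie+me'$, where $e'=e$ for even $N$ and $e'=e-1$ for odd $N$.

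We now apply Lemma \ref{kronecker} with $s=\bL^{e'}t$. It shows that $[F_r]$ is the coefficient of $t^r$ in
\[
Z(\bL^et)\prod_{a=0}^e\frac1{1-\bL^at}\prod_{a=e'+2}^{e'+e+1}\frac1{1-\bL^at}.
\]
Substituting \eqref{zeta} gives both formulas.

The same stratifications show that the motive of $F_r$ lies in the thick subcategory of Voevodsky motives generated by Tate twists of the motives of powers of $C$ (by Tate motives, if $N$ is odd). A Chow motive in this subcategory is a direct summand of a sum of these generators \cite{Bo}. So it is finite dimensional in the sense of Kimura \cite{Ki}. The two sides of our formula have the same class. Hence they are isomorphic as numerical motives, by semisimplicity \cite{Ja}. By Kimura's nilpotence theorem they are isomorphic as rational Chow motives.

It remains to compare with \cite{B+}. Put $m=r-i$, and let $\beta_n$ be the Gaussian binomial coefficient $\binom{2e+m-3}{m-n}_\bL$. In our notation, the definition \cite[(4)]{B+} reads
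\begin{align*}
\bL^{-ie}M_{g,r-1,i}={}&\tbinom{2e+m+1}m_\bL-(\bL^e+\bL^{e+3m-2})\beta_1\\
&-(\bL^{e+1}+\bL^{3e-1})(1+\bL^{m-1}+\bL^{2m-2})\beta_2\\
&-\bL^{3e}(1+\bL)(1+\bL^{m-1})\beta_3-\bL^{4e+2}\beta_4 .
\end{align*}
Put $h_a=1-\bL^at$. The $q$-binomial theorem gives $\sum_m\beta_nt^m=t^n/(h_0\cdots h_{2e+n-3})$. So the generating series in $m$ of the right hand side, multiplied by $h_0\cdots h_{2e+1}$, is
\begin{align*}
1&-\bL^et\,(h_{2e-1}h_{2e}h_{2e+1}+\bL h_0h_1h_2)\\
&-(\bL^{e+1}+\bL^{3e-1})t^2(h_{2e}h_{2e+1}+\bL h_0h_{2e+1}+\bL^2h_0h_1)\\
&-\bL^{3e}(1+\bL)t^3(h_{2e+1}+\bL^2h_0)-\bL^{4e+2}t^4 .
\end{align*}
This expands to
\[
1-(1+\bL)\bL^et+(1+\bL)\bL^{3e+1}t^3-\bL^{4e+2}t^4=h_eh_{e+1}(1-\bL^{2e+1}t^2).
\]
Hence $\bL^{-ie}M_{g,r-1,i}=c_m$. This completes the proof of Theorem \ref{motive}.

\section{A Landau--Ginzburg model}\label{sec-LG}

In this section we prove Propositions \ref{counit} and \ref{symmetric}, from which Theorems \ref{embedding} and \ref{lines} will follow. Functors between derived categories are derived, and generation allows direct summands.

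\subsection{The stacks $\cX^\pm$}
For $k\ge1$ let $U=\bC^k$ and $G=\on{GL}(U)$, and put
\[
X_k=\Hom(U,V)\oplus(\Sym^2U\otimes H^*),\qquad\cX_k=[X_k/G].
\]
We write a point as $(x,p)$, where $x=(x_1,\dots,x_N)$ with $x_j\in U^*$. We regard $p$ as a pencil $p(c)$, $c\in\bP^1$, of symmetric forms on $U^*$, with $p(a_j)=\langle p,\ell_j\rangle$. The function
\[
\varphi(x,p)=\langle p,x^*q\rangle=\sum_jp(a_j)(x_j,x_j)
\]
is $G$-invariant, and it has weight one for the action of $\Gm$ that scales $p$. Let $\cX^+_k$ be the locus where $x$ is injective. Let $\cX_k^-$ be the semistable locus for the line bundle $\det U$. We omit the index when $k=r$.

Let $\cZ$ be a smooth quotient stack with a $\Gm$-action and a function $\varphi$ of weight one. We write $\MF(\cZ)$ for the idempotent complete category of graded matrix factorizations. It is obtained from the equivariant derived category of the derived zero fibre by inverting the Eisenbud operator. This construction depends only on the $\bC[\varphi]$-linear dg category $D^b(\cZ)$ with its $\Gm$-action. For a $\Gm$-stable thick subcategory $\cA\subset D^b(\cZ)$ it gives a full subcategory $\MF(\cA)\subset\MF(\cZ)$, generated by the complexes on the zero fibre whose direct images lie in $\cA$. We use the following formal properties (see \cite{Pr,HLP}).

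\begin{fact}\label{MF}
Equivariant $\bC[\varphi]$-linear functors and adjunctions induce functors and adjunctions on $\MF$. This preserves full faithfulness and semiorthogonal decompositions. If a counit is invertible on $\cA$, then it is invertible on $\MF(\cA)$. If $\varphi=0$ and the action is trivial, then $\MF(\cZ)=D^b(\cZ)$.
\end{fact}

The stack $\cX^+$ is the total space of $\Sym^2\cU\otimes H^*$ over $\on{Gr}(r,V)$. Pull-back to $\cX^+|_{F_r}$ followed by push-forward gives the Kn\"orrer equivalence \cite{Is,Hi}
\begin{equation}\label{knorrer}
D^b(F_r)\cong\MF(\cX^+).
\end{equation}

Let $T=\bigoplus\Sigma^\alpha U$, where the sum is over $w\ge\alpha_1\ge\dots\ge\alpha_r\ge0$. By Bott's theorem, $\Sigma^\gamma\cU^*$ has no higher cohomology on $\on{Gr}(r,V)$ if $\gamma_r\ge-w$. Together with Kapranov's theorem, this shows that $T$ is a tilting bundle on $\cX^+$, as in \cite{BLV}. Its endomorphism algebra $\Lambda$ has finite global dimension. It equals $\End_\cX(T)$, since $\cX\setminus\cX^+$ has codimension at least $2$. So the subcategory $\cW\subset D^b(\cX)$ generated by $T$ restricts equivalently to $D^b(\cX^+)$. Let
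\[
\Phi:D^b(\cX^+)\cong\cW\longrightarrow D^b(\cX^-)
\]
be the composite with restriction to $\cX^-$. It has the right adjoint $\Psi(E)=\RHom_{\cX^-}(T,E)\otimes_\Lambda T$.

Let $\cN_u\subset D^b(\cX^-)$ be the subcategory generated by the bundles $\Sigma^\beta U$, where $\beta\in\bZ^r$ is dominant and $\beta_1-\beta_r\le u$. It is stable under twisting by $\det U$.

\begin{prop}\label{counit}
The counit $\Phi\Psi(E)\to E$ is an isomorphism for all $E\in\cN_{w-1}$.
\end{prop}

\subsection{Proof of Proposition \ref{counit}}
Let $\Gamma$ be a reductive group, $S$ a representation of $\Gamma$, and $\lambda$ a cocharacter. Let $\eta_\lambda$ be the sum of the positive $\lambda$-weights of $S$, minus the same sum for $\on{Lie}\Gamma$. We recall two results.

\begin{fact}\label{cited}
Assume that $\Gamma$ is connected and that $\det S$ is trivial. Let $E$ be a representation of $\Gamma$. Call $E$ \emph{small for} $\lambda$ if its $\lambda$-weights have absolute value less than $\eta_\lambda$.
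\begin{enumerate}
\item (\cite{Tel}, \cite[Theorem 3.29]{HL}) Fix a character of $\Gamma$. If $E$ is small for the cocharacters of all unstable Kempf--Ness strata, then $E$ has the same cohomology on $[S/\Gamma]$ and on $[S^{ss}/\Gamma]$.
\item (\cite{VdB}, \cite[Theorem 4.4.3]{SV1}) Assume that $S$ has a closed orbit with finite stabilizer. If $E$ is small for all $\lambda\neq0$, then $(\bC[S]\otimes E)^\Gamma$ is a Cohen--Macaulay module. (The hypothesis implies that the highest weights of $E^*$ are strongly critical in the sense of loc.\ cit.)
\end{enumerate}
\end{fact}

We enlarge the representation to
\[
\widetilde X=X\oplus U^{\oplus d},\qquad\tX=[\widetilde X/G].
\]
Its determinant is $(\det U)^{-N+2(r+1)+d}$, which is trivial. Define $\tX^\pm$ as before. The bundle $T$ is tilting on $\tX^+$ for the same reason as on $\cX^+$. So $\tL=\End_{\tX}(T)$ has finite global dimension.

\begin{lemma}\label{eta}
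For $\lambda=(\lambda_1,\dots,\lambda_r)\in\bZ^r$ put $|\lambda|=\sum|\lambda_a|$ and $n_s=\#\{a\mid\lambda_a\ge s\}-\#\{a\mid\lambda_a\le-s\}$. For the representation $\widetilde X$ we have
\[
\eta_\lambda=w|\lambda|+\sum_{s\ge1}n_s^2 .
\]
In particular $\eta_\lambda\ge w|\lambda|$, and the inequality is strict if $\sum\lambda_a\ne0$.
\end{lemma}

\begin{proof}
The weights of $\widetilde X$ add up to zero, so the sum of the positive ones is half the sum of the absolute values. Since $(N+d)/2=w-1$, we get
\begin{align*}
\eta_\lambda&=(w-1)|\lambda|+\sum_{a\le b}|\lambda_a+\lambda_b|-\sum_{a<b}|\lambda_a-\lambda_b|\\
&=w|\lambda|+\frac12\sum_{a,b}\bigl(|\lambda_a+\lambda_b|-|\lambda_a-\lambda_b|\bigr)\\
&=w|\lambda|+\sum_{a,b}\on{sgn}(\lambda_a\lambda_b)\min(|\lambda_a|,|\lambda_b|).
\end{align*}
The last sum is $\sum n_s^2$. Finally, $\sum n_s=\sum\lambda_a$.
\end{proof}

The $\lambda$-weights of $T^*\otimes T$ are bounded by $w|\lambda|$, and a destabilizing cocharacter has $\sum\lambda_a\ne0$. So Lemma \ref{eta} and Fact \ref{cited}(1) give
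\begin{equation}\label{sameend}
\RHom_{\tX^-}(T,T)=\tL .
\end{equation}
In particular $R\Gamma(\tX^-,\cO)$ is the ring $R=\bC[\widetilde X]^G$. Now fix $E=\Sigma^\beta U$ with $\beta_1-\beta_r\le w-1$.

\begin{lemma}\label{duality}
The trace pairings induce isomorphisms
\[
\tL\cong\RHom_R(\tL,R),\qquad\RHom_{\tX^-}(E,T)\cong\RHom_R(\RHom_{\tX^-}(T,E),R).
\]
\end{lemma}

\begin{proof}
Let $\Omega\subset\widetilde X$ be the open set where $x$ is injective and $p\notin\Sym^2U'\otimes H^*$ for every hyperplane $U'\subset U$. Its complement has codimension $\min(N-r+1,r+1)\ge2$. Suppose that a point of $\Omega$ has a limit under a cocharacter $\lambda$. The first condition forces all $\lambda_a\le0$, and the second then forces $\lambda=0$. So the orbits in $\Omega$ are closed and free.

Let $\pi:\tX^-\to Y$ be the GIT quotient. The normal varieties $\tX^+$, $Y$ and $\on{Spec}R$ all contain $\Omega/G$ with complement of codimension at least $2$. They have rational singularities by Boutot's theorem, and $\Omega/G$ has trivial canonical bundle. Hence all three are Gorenstein, and the projective birational maps $\tX^+\to\on{Spec}R\leftarrow Y$ are crepant. Grothendieck duality for the first map gives the first isomorphism.

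The sheaves $\pi_*(T^*\otimes E)$ and $\pi_*(E^*\otimes T)$ are direct images of dual vector bundles on $\Omega/G$. So they are reflexive and dual to each other. By Grothendieck duality for the second map, it suffices to show that $\pi_*(T^*\otimes E)$ is Cohen--Macaulay.

We apply Luna's slice theorem at a closed point of $\tX^-$, with stabilizer $\Gamma$ and slice representation $S$. As virtual representations of $\Gamma$ we have $S-\on{Lie}\Gamma=\widetilde X-\on{Lie}G$. So $\det S$ is trivial on $\Gamma^0$, and the numbers $\eta_\lambda$ for $(\Gamma^0,S)$ are those of Lemma \ref{eta}. General orbits in $S$ are closed and free, because $\Omega$ is dense. By semistability every cocharacter $\lambda\ne0$ of $\Gamma$ has $\sum\lambda_a=0$. The $\lambda$-weights of any $\Sigma^\alpha U$ are then bounded by $\frac12(\alpha_1-\alpha_r)|\lambda|$. So the weights of $T^*\otimes E$ are bounded by $(w-\frac12)|\lambda|<\eta_\lambda$. By Fact \ref{cited}(2) the module of $\Gamma^0$-covariants is Cohen--Macaulay. The module of $\Gamma$-covariants is a direct summand of it.
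\end{proof}

We now argue as in \cite{BKR}. On $\tX^-$ consider the triangle
\[
E'=\RHom(T,E)\otimes_{\tL}T\longrightarrow E\longrightarrow E''.
\]
The object $E'$ lies in the subcategory generated by $T$, and $\RHom(T,E'')=0$ by \eqref{sameend}. By \eqref{sameend} and the first isomorphism of Lemma \ref{duality},
\[
\RHom(E',T)=\RHom_{\tL}(\RHom(T,E),\tL)=\RHom_R(\RHom(T,E),R).
\]
The map from $\RHom(E,T)$ to this complex is the one given by the trace pairing, so it is an isomorphism. Hence $\RHom(E'',T)=0$, and the triangle splits. Thus $E''$ is a vector bundle. Localizing $\Hom(T,E'')=0$ at the generic point of $\on{Spec}R$ shows that its rank is zero. So the counit on $\tX^-$ is invertible on $E$. The same applies to every twist of $E$ by a power of $\det U$.

It remains to remove the extra variables. Let $\iota:\tX'\hookrightarrow\tX^-$ be the preimage of $\cX^-$ under $\tX\to\cX$. It is a finite union of nonvanishing loci of sections of powers of $\det U$. So $\iota_*\iota^*E$ is represented by a finite \v Cech complex whose terms are filtered colimits of twists of $E$. Since $\RHom(T,-)$ commutes with such colimits, the counit is invertible on $\iota_*\iota^*E$. That is,
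\[
\RHom_{\tX'}(T,E)\otimes_{\tL}T\longrightarrow E
\]
is an isomorphism on $\tX'$. Push it forward to $\cX^-$ and grade by the degree in the variables $U^{\oplus d}$. The algebra and both factors of the tensor product lie in nonnegative degrees. So the part of degree zero is $\RHom_{\cX^-}(T,E)\otimes_\Lambda T\to E$. This proves Proposition \ref{counit}.

\subsection{Clifford modules}\label{ssec-clifford}
Let $k\ge1$ be arbitrary again. Let $\cP_k$ be the stack of pencils $p$ with $\det p\not\equiv0$, and let $\pi:\cP_k\to\bP^k$ send $p$ to the divisor of $\det p$. Over the divisors that avoid a given point of $\bP^1$, this is the Chevalley map for $\on{O}(k)$ acting on symmetric matrices. So $\pi$ is flat, $\pi_*$ is exact, and the closed points of $\cP_k$ are the diagonalizable pencils \cite{KR}. By flatness, $\pi_*$ takes vector bundles to reflexive sheaves.

Let $\Cl$ be the sheaf of Clifford algebras of the quadratic form $\varphi$ on the bundle $U^*\otimes V$ over $\cP_k$.

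\begin{lemma}\label{koszul}
We have $\MF(\cX_k^-)\cong\on{Perf}(\cP_k,\Cl)$.
\end{lemma}

\begin{proof}
At a critical point of $\varphi$ we have $x_j\in\ker p(a_j)$ for all $j$, and $\sum x_j^2\otimes\ell_j=0$.

Suppose that $\det p\equiv0$. By Kronecker's theory of singular pencils there are subspaces $A\subset U^*$ and $B\subset U$ such that $\dim A=\dim B+1$, $p(c)A=B$ for all $c\in\bP^1$, and $A$ is spanned by vectors in the kernels of the $p(c)$. Since $p(c)$ is symmetric, every vector of $\ker p(c)$ annihilates $B$. So $A$ and all $x_j$ annihilate $B$. Let $\lambda$ have weights $1,0,-1$ on the successive quotients of $0\subset B\subset A^\perp\subset U$. Then $(x,p)$ has a limit under $\lambda$, while $\det U$ has weight $-1$. So $(x,p)\notin\cX_k^-$.

If $\det p\not\equiv0$, the spaces $\ker p(a_j)$ are linearly independent, and the second equation gives $x=0$.

So the critical locus in $\cX_k^-$ is the zero section of the vector bundle $U^*\otimes V$ over $\cP_k$. The structure sheaf of this section is therefore a local generator of $\MF(\cX_k^-)$. Its endomorphism algebra is $\Cl$, by Koszul duality for quadratic forms \cite{BEH,Dy}. The cohomological degree on $\Cl$ agrees up to sign with the weight of the centre of $G$, so we may regrade to put $\Cl$ in degree zero.
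\end{proof}

Up to a twist and a shift, the equivalence is restriction to $x=0$. For a subspace $M\subset V$ on which $q$ vanishes, put
\[
\bS_M=\Cl/\Cl\cdot(U^*\otimes M).
\]
Up to a twist by a power of $\det U$ and a shift, $\bS_M$ corresponds to the structure sheaf of $\{\on{im}x\subset M\}$ (compare \cite{Ad}). The same holds in families, up to a line bundle on the base. In particular we have a module $\bS_\cU$ on $F_r\times\cP_k$.

The radical of $U^*\otimes V$ at $p$ is $\bigoplus_j\ker p(a_j)\otimes e_j$. It meets $U^*\otimes M$ trivially, because the kernels are independent and $e_j\notin M$. So $U^*\otimes M$ is locally a Lagrangian subbundle of a hyperbolic orthogonal summand. It follows that $\bS_M$ is locally projective, and that
\[
\sEnd_{\Cl}(\bS_M)\cong\Cl(\cE),\qquad\text{where }\cE=(U^*\otimes M)^\perp/(U^*\otimes M).
\]

These objects have a \emph{factorization property}. Over the pairs of disjoint divisors, the sum map $\bP^k\times\bP^{k'}\to\bP^{k+k'}$ is \'etale, and $\cP_{k+k'}$ pulls back to $\cP_k\times\cP_{k'}$. The algebra $\Cl$ and the modules $\bS_M$ and $\bS_\cU$ pull back to graded external tensor products. Parity is the action of $-1\in G$, so equivariant maps are even and no signs occur in their composition.

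From now on we fix $M$ of dimension $g$. For even $N$ put $\bS=\bS_M$. For odd $N$ and $I\subset\{1,\dots,N\}$, let $\tau_I$ change the signs of the coordinates in $I$, and put
\[
\bS_I=\bS_{\tau_IM}\otimes(\det U)^{|I|},\qquad\bS=\bigoplus_I\bS_I .
\]
Let $\cB_k\subset\on{Perf}(\cP_k,\Cl)$ be the subcategory generated by the modules $\bS\otimes\pi^*\cO(n)$, $n\in\bZ$. Note that $\pi^*\cO(1)=(\det U)^2$. The locus $\{\on{im}x\subset M\}$ has the Koszul resolution $\bigwedge^\bullet(U\otimes(V/M)^*)$, which involves only partitions with at most $N-g$ columns. Hence
\begin{equation}\label{BinN}
\cB_r\subset\MF(\cN_{N-g}).
\end{equation}

\begin{prop}\label{symmetric}
For every $k\geq1$ there is a $\bP^k$-linear equivalence $\cB_k\cong D^b(C_k)$. Moreover $\cB_1=\MF(\cX_1^-)$.
\end{prop}

The case $k=1$ is in \cite{Ku}. Equivariant Clifford modules for $\on O(2)$ were used in a similar way by Rennemo \cite{Ren}.

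\subsection{Proof of Proposition \ref{symmetric}}
Let $\cR_k=\pi_*\sEnd_{\Cl}(\bS)$, a reflexive sheaf of algebras on $\bP^k$. Since $\bS$ is locally projective and $\pi_*$ is exact, we have $\cB_k\cong\on{Perf}(\bP^k,\cR_k)$. We determine $\cR_k$ in codimension one. By factorization it is enough to treat $k=1$, and $k=2$ near a divisor $2c$.

Let $k=1$. Then $\cE$ has rank $N-2g$ and degenerates simply at the $a_j$, and $\Cl$-modules are locally the same as $\bZ/2$-graded $\Cl(\cE)$-modules.

If $N$ is even, $\Cl(\cE)$ locally contains an odd unit. So $\bS$ is a local generator. The algebra $\cR_1$ is the even Clifford algebra of a binary form, which is $\cO_C$.

If $N$ is odd, then $\Cl(\cE)$ is locally $\cO[\xi]/(\xi^2-\prod\ell_j)$. Away from the $a_j$ it has one indecomposable graded projective module. Near $a_j$ it has two. They differ by parity, and the generators of the maps between them compose to $\ell_j$. Each $\bS_I$ is locally one of these modules. At $a_j$ the top of $\bS_M$ is the graded spinor module of the Lagrangian $M\subset V/\bC e_j$. Its parity is changed by twisting by $\det U$, and by $\tau_{\{i\}}$ for $i\ne j$, but not by $\tau_{\{j\}}$. So $\bS_I\cong\bS_J$ near $a_j$ if and only if $j$ lies in both or in neither of $I$ and $J$. Again $\bS$ is a local generator. This proves that $\cB_1=\MF(\cX_1^-)$.

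Now let $k=2$, and let $p$ be the closed point over $2c$. Its stabilizer is $\on O(2)$. By \emph{weights} we mean weights of $\on{SO}(2)$, normalized so that $U$ has weights $\pm1$. Put
\[
\varepsilon=\dim\ker q_c\in\{0,1\},\qquad n=N-2g-\varepsilon\in\{0,1,2\}.
\]
The semisimple quotient of the fibre $\Cl_p$ is $\End(\Delta)$, where $\Delta$ is the spinor module of $U^*\otimes(V/\ker q_c)$. It is a representation of a double cover of $\on O(2)$, with highest weight $(N-\varepsilon)/2$. The simple equivariant $\Cl_p$-modules are the $\Delta\otimes\rho$, where $\rho$ is an irreducible genuine representation of this cover. The weights of $\rho$ lie in $n/2+\bZ$. There is one such $\rho$ for each positive highest weight. If $n$ is even there are also two characters, which differ by $\det U$.

\begin{lemma}\label{double}
If $\rho$ has highest weight at most $n/2$, then $\Delta\otimes\rho$ is a quotient of $\bS_p$. If $N$ is odd and $\varepsilon=0$, then all $\bS_I$ are isomorphic near $p$.
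\end{lemma}

\begin{proof}
The maps $\bS_M\to\Delta\otimes\rho$ are the invariants in $\Delta'\otimes\rho$, where $\Delta'\subset\Delta$ is the subspace killed by $U^*\otimes M$. Up to a character, $\Delta'$ is the spinor module of $U^*\otimes\bC^n$.

If $n=2$, this module is $\bigwedge^\bullet U=\bC\oplus U\oplus\det U$, so all three $\rho$ occur. If $n=1$, it is irreducible with weights $\pm\frac12$, and there is only one such $\rho$. If $n=0$, then $N$ is odd and $c=a_j$ for some $j$, and the two characters come from $\bS_\emptyset$ and $\bS_{\{j\}}$.

In the last assertion we have $n=1$. So the projective modules $\bS_I$ have the same simple top at $p$, and they are isomorphic near $p$.
\end{proof}

Let $N$ be even. By factorization, $\cR_k=\cO_{\Sym^kC}$ over the locus of reduced divisors. In particular $\cR_k$ is commutative. Let $k=2$ and $c\ne a_j$. Near $2c$ the equivariant quadratic bundle $\cE$ is nondegenerate, so it is \'etale locally constant, with fibre $U^*\otimes\bC^2$. Thus $\Cl(\cE)=\sEnd(\bigwedge^\bullet U)$. The three exterior powers have no common character under the generic stabilizer $\{\pm1\}^2$. Therefore, \'etale locally,
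\[
\cR_2=\cO\times\pi_*\sEnd(U)\times\cO .
\]
The algebra $\pi_*\sEnd(U)$ has the basis $1,\phi$, where $\phi$ is the universal symmetric matrix. It is the ring of functions of an ordered pair of eigenvalues, so it is regular.

Hence $\cR_k$ is regular in codimension one and reflexive, and so it is normal. It is therefore the integral closure of $\cO_{\bP^k}$ in the function field of $\Sym^kC$. That is, $\cR_k=\cO_{\Sym^kC}$.

Let $N$ be odd. The sheaves $\pi_*\sHom(\bS_I,\bS_J)$ are reflexive of rank one, so they are line bundles. Identify all $\bS_I$ at the generic point. Twist each $\bS_I$ by a divisor on $\bP^k$ so that $\pi_*\sHom(\bS_\emptyset,\bS_I)=\cO$ inside the function field. The case $k=1$ and Lemma \ref{double} show that
\[
\pi_*\sHom(\bS_I,\bS_J)=\cO\Bigl(-\sum_{j\in I\setminus J}H_j\Bigr)
\]
in codimension one, hence everywhere. Composition is multiplication of functions. This is the endomorphism algebra over $\bP^k$ of the bundle $\bigoplus_I\cO(\frac12\sum_{j\in I}H_j)$ on the root stack $C_k$. That bundle is a local projective generator. This proves Proposition \ref{symmetric}.

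\section{Derived categories of Fano varieties}\label{sec-proofs}

In this section we prove Theorems \ref{embedding} and \ref{lines}.

\subsection{Proof of Theorem \ref{embedding}}
The case $i=0$ holds because $F_r$ is Fano. For $k\ge1$ define
\[
\theta_k:D^b(C_k)\cong\cB_k\longrightarrow D^b(F_r),\qquad\theta_k(E)=\on{pr}_{F_r*}\sHom_{\Cl}(\bS_\cU,E).
\]
We show by descending induction that $\theta_k$ is fully faithful for $k\le r$.

\begin{lemma}
The functor $\theta_r$ is fully faithful.
\end{lemma}

\begin{proof}
We first describe $\Phi$ by a kernel, following \cite{DS}. Let $\cZ$ be the stack of triples $(\cU,x,p)$ with $\cU\in\on{Gr}(r,V)$, $(x,p)\in\cX$ and $\on{im}x\subset\cU$. Let $b:\cZ\to\cX$ be the projection, which is proper. Let $a:\cZ\to\cX^+$ send the triple to $(\cU,\Sym^2x\,(p))$. Both maps are compatible with $\varphi$.

For a summand $\Sigma^\alpha U$ of $T$, the map $\Sigma^\alpha U\to b_*\Sigma^\alpha\cU$ induced by $x$ is an isomorphism. Indeed, the bundle $\Sigma^\alpha\cU\otimes\Sym(U\otimes\cU^*)$ has no higher cohomology on $\on{Gr}(r,V)$. Its space of sections is
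\[
\bigl(\Sigma^\alpha\bC^r\otimes\Sym(\bC^r\otimes V^*)\otimes\Sym(U\otimes\bC^{r*})\bigr)^{\on{GL}(r)}=\Sigma^\alpha U\otimes\Sym(U\otimes V^*),
\]
by the Cauchy formula. So $b_*a^*$ takes values in $\cW$. Over $\cX^+$ the map $b$ is an isomorphism and agrees with $a$. Hence $b_*a^*$ is the inverse of the restriction functor $\cW\to D^b(\cX^+)$.

By base change, the composite of \eqref{knorrer} with $\MF(\Phi)$ has as its kernel the structure sheaf of $\{\on{im}x\subset\cU\}\subset F_r\times\cX^-$. Under Lemma \ref{koszul} this kernel becomes a twist of $\bS_\cU$. So, up to a shift and twists by line bundles, $\theta_r$ is the restriction to $\cB_r$ of the right adjoint $\MF(\Psi)$. This adjoint is fully faithful on $\MF(\cN_{w-1})$, by Proposition \ref{counit} and Fact \ref{MF}. Since $r<g$ we have $N-g\le w-1$. By \eqref{BinN}, the category $\MF(\cN_{w-1})$ contains $\cB_r$ and all its twists by powers of $\det U$.
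\end{proof}

\begin{lemma}
If $\theta_{k+1}$ is fully faithful, then so is $\theta_k$.
\end{lemma}

\begin{proof}
The source and the target of $\theta_k$ are smooth and proper, so $\theta_k$ has both adjoints. The objects with finite support form a spanning class. By \cite[Theorem 2.3]{Br} it is enough to check full faithfulness on two such objects $E$ and $E'$.

Choose a point $c\in C_1$ whose image in $\bP^1$ differs from the $a_j$ and lies on no divisor in the supports of $E$ and $E'$. Then $\cS=\theta_1(\cO_c)$ is a nonzero vector bundle on $F_r$: it is a spinor bundle of $\cU^\perp/\cU$ for the corresponding smooth quadric. Factorization gives an object $E\boxtimes\cO_c$ of $\cB_{k+1}$ and an isomorphism
\[
\theta_{k+1}(E\boxtimes\cO_c)\cong\theta_k(E)\otimes\theta_1(\cO_c),
\]
natural in both factors. Write $\sEnd(\cS)=\cO\oplus\sEnd_0(\cS)$, where $\sEnd_0$ is the traceless part. By assumption, the map
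\begin{multline*}
\Hom^*(E,E')\otimes\Hom^*(\cO_c,\cO_c)\\
\longrightarrow\Hom^*(\theta_kE,\theta_kE')\oplus\Hom^*(\theta_kE,\theta_kE'\otimes\sEnd_0(\cS))
\end{multline*}
is bijective.

The space $\Hom^*(\cO_c,\cO_c)$ has a basis $1,\kappa$ with $\kappa$ of degree one. The map sends $\alpha\otimes1$ to $(\theta_k\alpha,0)$. Since $H^1(F_r,\cO)=0$, the class $\theta_1(\kappa)$ lies in $H^1(\sEnd_0(\cS))$. So $\alpha\otimes\kappa$ goes to the second summand. The map is thus the direct sum of $\theta_k$ and another map, and so $\theta_k$ is bijective on $\Hom^*(E,E')$.
\end{proof}

This completes the proof of Theorem \ref{embedding}.

\subsection{Proof of Theorem \ref{lines}}
Let $r=2$, so that $w=N-2$ and $d=N-6$. By \eqref{knorrer}, Fact \ref{MF} and Proposition \ref{symmetric}, the theorem follows from the next two propositions.

\begin{prop}\label{sod}
The category $\cW\cong D^b(\cX^+)$ has an equivariant $\bC[\varphi]$-linear semiorthogonal decomposition into $\cN_{N-g}$, $d$ copies of $D^b(\cX_1^-)$, and $\binom d2+2g-5$ exceptional objects.
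\end{prop}

\begin{prop}\label{generation}
We have $\MF(\cN_{N-g})=\cB_2$.
\end{prop}

We use the following form of the window theorem.

\begin{fact}[{\cite[Theorem 2.10 and \S3]{HL}}]\label{window}
Let $\cS$ be a closed Kempf--Ness stratum in a smooth quotient stack $\cZ$, with centre $\cZ_\cS$. Orient its cocharacter so that the normal bundle has positive weights, with sum $\eta$. Let the $n$-th \emph{block} be the image of the weight $n$ part of $D^b(\cZ_\cS)$ under pull-back to $\cS$ and push-forward to $\cZ$. This functor is fully faithful.

Fix a set $J$ of $\eta$ consecutive integers. Then $D^b(\cZ)$ has a semiorthogonal decomposition into the blocks and the \emph{window}, which consists of the objects whose weights on $\cZ_\cS$ lie in $J$. The window restricts equivalently to $D^b(\cZ\setminus\cS)$. An object with weights in an interval $[n_0,n_1]\supset J$ involves only the blocks with $n_0+\eta\le n\le n_1$.
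\end{fact}

\begin{proof}[Proof of Proposition \ref{sod}]
Let $L\subset U$ be the tautological line on $\bP(U)\to\cX$. Let $\langle k,l\rangle$ be the direct image of $(U/L)^{k-1}\otimes L^l$. It is $\Sigma^{k-1,l}U$ if $k>l$, zero if $k=l$, and $\langle l,k\rangle[-1]$ if $k<l$. So $\cW$ is generated by the $\langle k,l\rangle$ with $0\le k,l\le N-1$.

A pencil of degenerate binary forms has a common kernel. So the complement of $\cX^-$ consists of the two strata
\[
\cS_0=\{p=0\},\qquad\cS_1=\{0\ne p\in L^2\otimes H^*\text{ for some line }L\},
\]
and $\cX^-=\{\det p\not\equiv0\}$.

\smallskip
\emph{Step 1: the stratum $\cS_0$.} The cocharacter is central, and $\eta=12$. Each block is generated by mutually orthogonal exceptional objects $\cO_{\cS_0}\otimes\langle k,l\rangle$ with $k+l$ fixed. The Koszul resolution of such an object involves only bundles $\langle k-k',l-l'\rangle$ with $0\le k',l'\le6$. So the $\binom d2$ objects with $6\le l<k\le N-1$ lie in $\cW$.

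Take the window $N-6\le k+l\le N+5$. Let $\langle k,l\rangle$, with $k>l$, be a summand of $T$. If $k+l>N+5$, then $l\ge6$. So $\langle k,l\rangle$ is the first term in the resolution of one of our $\binom d2$ objects. The other terms have a smaller value of $k+l$, which is at least $N-6$. If $k+l<N-6$, then $k+6\le N-1$. So $\langle k,l\rangle$ is the last term in the resolution of $\cO_{\cS_0}\otimes\langle k+6,l+6\rangle$. The other terms have a larger value of $k+l$, which is at most $N+5$.

By induction, $\cW$ is generated by the $\binom d2$ objects and the summands of $T$ in the window. So it decomposes into these exceptional objects and a copy of the subcategory $\cW_1\subset D^b(\cX\setminus\cS_0)$ generated by $T$.

\smallskip
\emph{Step 2: the stratum $\cS_1$.} The cocharacter has weight $1$ on $U/L$ and weight $0$ on $L$. We have $\eta=5$, and the centre is $B\Gm\times\cX_1^-$. On $\cS_1$ the function $\varphi$ is pulled back from $\cX_1^-$.

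The stack $\cX_1^-$ is a vector bundle over the weighted projective stack $\bP(2,2)$. So the $n$-th block is generated by the sheaves $\cO_{\cS_1}\otimes(U/L)^n\otimes L^l$ with $2\le l\le5$. Inside $\bP(U)$, the stratum $\cS_1$ is the zero locus of a regular section of $(\Sym^2U/L^2)\otimes H^*$. The Koszul complex expresses each of these sheaves through the objects $\langle k',l'\rangle$ with $n-5\le k'\le n+1$ and $l-2\le l'\le l$. So the $d$ blocks with $5\le n\le w$ lie in $\cW_1$.

The weights of $T$ lie in $[0,w]$. By Fact \ref{window} with $J=[0,4]$, the objects of $\cW_1$ involve no other blocks. Hence $\cW_1$ decomposes into $d$ copies of $D^b(\cX_1^-)$ and a copy of the subcategory $\cW_2\subset D^b(\cX^-)$ generated by $T$. By Proposition \ref{counit}, $\cW_2$ contains $\cN_{w-1}$. So it is generated by $\cN_{w-1}$ and the single bundle $\Sym^wU$.

\smallskip
\emph{Step 3: the strictly semistable locus.} Here we follow the method of \cite{SV2}. Let $\cS_2\subset\bP(U)|_{\cX^-}$ be the locus where $x(L)=0$ and $p\in(L\cdot U)\otimes H^*$. The function $\varphi$ vanishes on it. The image of $p$ in $L\otimes(U/L)\otimes H^*$ is nowhere zero on $\cS_2$, since its square is $\det p$ up to a scalar. It defines a map $\sigma:\cS_2\to\bP^1$ with $\sigma^*\cO(1)=\det U$. For $u>N-g$ define
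\[
\Theta_u:D^b(\bP^1)\to D^b(\cX^-),\qquad\Theta_u(E)=\on{pr}_*(\sigma^*E\otimes(U/L)^u).
\]

Give $U/L$ the weight $1$ and $L$ the weight $-1$. The stack $\cS_2$ is a quotient by a Borel subgroup. The remaining coordinate functions of $x$ and $p$ have positive weight, and so does the dual of the Lie algebra of the unipotent radical. So a line bundle of positive weight has no cohomology on $\cS_2$, and $\sigma^*$ preserves cohomology. Filtering $\Sigma^{a,b}U$ by line bundles, we get
\begin{equation}\label{theta}
\RHom(\Sigma^{a,b}U,\Theta_uE)=\begin{cases}0&\text{if }a-b<u,\\\RHom_{\bP^1}(\cO(b),E)&\text{if }a-b=u.\end{cases}
\end{equation}

The Koszul resolution of $\sigma^*\cO(b)\otimes(U/L)^u$ on $\bP(U)$ begins with a line bundle of weight $u$. Its other terms have weights between $u-N-4$ and $u-1$. As $u>N-g$, we have $N+2-u<u$. So the direct images of these other terms lie in $\cN_{u-1}$. Thus the cone of $\Sigma^{u+b,b}U\to\Theta_u\cO(b)$ lies in $\cN_{u-1}$. Together with \eqref{theta}, this shows that $\Theta_u$ is fully faithful and that
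\[
\cN_u=\langle\Theta_uD^b(\bP^1),\ \cN_{u-1}\rangle,\qquad\cW_2=\langle\Theta_w\cO,\ \cN_{w-1}\rangle .
\]
There are $g-3$ integers $u$ with $N-g<u\le w-1$. So $\cW_2$ decomposes into $\cN_{N-g}$ and $2(g-3)+1=2g-5$ exceptional objects. All the functors used are equivariant and $\bC[\varphi]$-linear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generation}]
By Proposition \ref{sod}, $\MF(\cN_{N-g})$ embeds in $D^b(F_2)$. By \eqref{BinN} and Proposition \ref{symmetric}, it contains $\cB_2$ as an admissible subcategory. So it suffices to show that $\pi_*\sHom_{\Cl}(\bS,E)\ne0$ for every nonzero $E\in\MF(\cN_{N-g})$.

The top cohomology sheaf of $E$ has a simple quotient supported at a closed point $p\in\cP_2$. The functor $\pi_*\sHom_{\Cl}(\bS,-)$ is exact. So it is enough to show that this simple module is a quotient of $\bS_p$. If $\pi(p)$ is a reduced divisor, this follows from factorization and the case $k=1$.

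Let $\pi(p)=2c$, and use the notation of Lemma \ref{double}. The fibre $E_p$ is a perfect complex over $\Cl_p$. Since $E\in\MF(\cN_{N-g})$, its cohomology has weights at most $N-g$. We have $\Cl_p\cong\End(\Delta)\otimes A$. Here $A=\bC$ if $\varepsilon=0$, and $A$ is an exterior algebra on two generators $\xi_\pm$ of weights $\pm1$ if $\varepsilon=1$. So $E_p\cong\Delta\otimes E'$, where $E'=A\otimes\rho^\bullet$ is a minimal bounded complex of equivariant free $A$-modules.

Let $\nu$ be the largest weight that occurs in $\rho^\bullet$. We claim that $\nu+\varepsilon$ is a weight of the cohomology of $E'$. This is clear if $\varepsilon=0$. If $\varepsilon=1$, the part of $E'$ of weight $\nu+1$ is $\xi_+\otimes\rho^\bullet_\nu$. By minimality the differential maps it into $\xi_+\xi_-\otimes\rho^\bullet$, which has no vector of weight $\nu+1$. So the differential vanishes on it, and the claim follows.

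Therefore $\nu+\varepsilon+(N-\varepsilon)/2\le N-g$, that is, $\nu\le n/2$. Our simple module is a quotient of the top cohomology of $E_p$. So it has the form $\Delta\otimes\rho$ with $\rho$ a summand of $\rho^\bullet$. By Lemma \ref{double} it is a quotient of $\bS_p$.
\end{proof}

This completes the proof of Theorem \ref{lines}.

\end{document}
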